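\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}

\def\C{\mathbb C}
\def\g{\mathfrak g}
\def\k{\mathfrak k}
\def\l{\mathfrak l}
\def\n{\mathfrak n}
\def\p{\mathfrak p}
\def\t{\mathfrak t}
\def\so{\mathfrak{so}}
\def\fS{\mathfrak S}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cL{\mathcal L}
\def\cO{\mathcal O}
\def\cW{\mathcal W}
\def\cX{\mathcal X}
\def\sH{\mathsf H}
\def\iso{\cong}
\def\ostar{\circledast}
\def\rch{\mathrm{ch}}
\def\rne{\mathrm{ne}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
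\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\tr}{tr}

\title{Self-duality and translation for finite $W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goodwin proved that translation for a finite $W$-algebra $U(\g,e)$
commutes with the duality between left and right modules in category
$\cO(e)$. We determine when this can be strengthened to the statement
known for the BGG category: that $\cO(e)$ itself has a duality which
commutes with translation and fixes every simple module. For $\g$
simple, such a duality exists if and only if $e$ does not lie in the
orbit $E_8(b_6)$.
\end{abstract}

\maketitle

\section{Introduction}

To a nilpotent element $e$ of a complex simple Lie algebra $\g$ one
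attaches the finite $W$-algebra $U(\g,e)$, a quantization of the
Slodowy slice through $e$, see \cite{Pr}. Much of highest weight
theory carries over from $U(\g)=U(\g,0)$ to $U(\g,e)$. There is a
category $\cO(e)$, introduced in \cite{BGK}, and a module $M$ can be
tensored with a finite dimensional $U(\g)$-module $V$ by means of
Skryabin's equivalence. The resulting {\em translation} $M\ostar V$
was studied by Brundan and Kleshchev \cite{BK} in type $A$ and by
Goodwin \cite{Go} in general. Goodwin's main theorem
\cite[Thm.~10.9]{Go} is an isomorphism of right modules
\begin{equation}\label{e:Go}
\overline M\ostar'\overline V\iso\overline{M\ostar V}
\qquad(M\in\cO(e)),
\end{equation}
where a bar denotes the restricted dual and $\ostar'$ is translation
of right modules.

For $e=0$ more is true. The duality can be made to act on $\cO$
itself, and then it fixes every simple module. The usual proof of this
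last fact fails for general $e$, because simple modules are not
determined by their formal characters: they are permuted by the
component group of the centralizer of $e$. Our main result,
Theorem~\ref{T:main}, settles the question for every $e$.

\begin{quote}
{\em The category $\cO(e)$ has a duality which commutes with
translation and fixes every simple module if and only if $e$ is not of
type $E_8(b_6)$.}
\end{quote}

There is no assumption on central characters. Outside $E_8(b_6)$ we
construct an anti-involution of $U(\g,e)$ whose duality
$M\mapsto M^\#$ satisfies
$$
(M\ostar V)^\#\iso M^\#\ostar V\quad\text{and}\quad
L^\#\iso L\ \text{ for all simple }L\in\cO(e).
$$
Untwisting by the anti-involution turns the first isomorphism into
\eqref{e:Go}. For $E_8(b_6)$ we exclude all dualities, whether or not
they come from an anti-automorphism. Commuting with translation is
understood to include compatibility with associativity, as in
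\cite[Cor.~10.13]{Go}.

\smallskip

Section~\ref{S:prelim} fixes notation and recalls the BRST description
of translation. In Section~\ref{S:dual} we attach a duality to each
suitable anti-involution $\sigma$ of $\g$, and give a canonical form
of \eqref{e:Go} that holds for arbitrary modules
(Theorem~\ref{T:comm}).

The effect on simple modules depends on $\sigma$. In
Section~\ref{S:traces} we take $e$ distinguished and show that, except
for $E_8(b_6)$, one can choose $\sigma$ to fix every Poisson trace on
the Slodowy slice (Theorem~\ref{T:traces}). This uses the Springer
correspondence and a theorem of Etingof and Schedler \cite{ES}.

Section~\ref{S:E8} treats $E_8(b_6)$. We exhibit five simple modules,
at a non-integral central character, which no duality commuting with
translation can fix simultaneously (Theorem~\ref{T:E8}). The main
theorem is deduced in Section~\ref{S:main}.

\smallskip

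We close with some comments on earlier work. Dualities defined by
anti-automorphisms appear in \cite{BK} for type $A$, in Losev's study
of $\cO(e)$ in \cite{Lo2}, and in \cite{Ar} for principal affine
$W$-algebras. The anti-involution in Section~\ref{S:dual} is of the
same kind. What is new, as far as we know, is the choice that fixes
all simple modules and the obstruction in type $E_8(b_6)$. Proving
self-duality by showing that an anti-involution fixes all traces is an
idea of Gelfand and Kazhdan. The action of Chevalley involutions on
the cohomology of Springer fibres was studied by Lusztig \cite{Lu4}
and by Bezrukavnikov and Mirkovi\'c \cite[App.~A]{BM}, with a view to
canonical bases and modular representations. Theorem~\ref{T:traces} is
close to their results. It is also a counterpart of the existence of
split unipotent elements \cite{Sh,BS}, where the same orbit is
exceptional. Finally, \S\ref{ss:linked} follows the method of Losev
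and Ostrik \cite{LO}, which was extended to non-integral central
characters in \cite{BL}.

\section{Preliminaries}\label{S:prelim}

We work over $\C$. Modules are left modules and need not be finitely
generated. The letters $V,V'$ always denote finite dimensional
$U(\g)$-modules.

\subsection{Notation}

Let $G$ be the adjoint group of $\g$, and $W$ the Weyl group, with
longest element $w_0$. We abbreviate $U=U(\g)$ and $\cW=U(\g,e)$. Fix
an $\mathfrak{sl}_2$-triple $(e,h,f)$, let $\g(j)$ be the
$j$-eigenspace of $\ad h$, and put
$$
\n=\bigoplus_{j<0}\g(j),\qquad\k=\g(-1),\qquad
\p=\bigoplus_{j\ge0}\g(j),\qquad\chi=(e|\cdot),
$$
where $(\cdot|\cdot)$ is the Killing form. We define $\cW$ using this
grading, which loses nothing by \cite[\S11]{Go}. For the Kazhdan
filtration we have $\gr\cW=\C[S]$, where $S=e+\g^f$. Let $A$ be the
component group of the centralizer of the triple in $G$.

Let $\t^e$ be a maximal toral subalgebra of $\g^e\cap\g^h$; it embeds
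in $\cW$. Its centralizer $\g_0$ in $\g$ has centre $\t^e$, and $e$ is
distinguished in $\g_0$. Fix a system $\Phi^e_+$ of positive roots of
$\t^e$. The category $\cO(e)$ consists of the finitely generated
$\cW$-modules which are sums of finite dimensional $\t^e$-weight
spaces, with weights bounded above by a finite set. Its objects have
finite length \cite[\S4.4]{BGK}. It is stable under translation, and
$M\ostar V\iso M\otimes V$ as $\t^e$-modules
\cite[Lem.~7.8, Prop.~7.11]{Go}.

\subsection{Recollection on BRST cohomology}

Let $C$ be the tensor product of the Weyl algebra on a copy $\k^\rne$
of $\k$, with $[x^\rne,y^\rne]=\chi([y,x])$, and the Clifford algebra
on $\n^*\oplus\n^\rch$, where $\n^\rch$ is a copy of $\n$. Grade $C$
by placing $\n^*$, $\k^\rne$, $\n^\rch$ in degrees $1,0,-1$. For
$x\in\g$, the symbols $x^\rne$ and $x^\rch$ refer to the components of
$x$ in $\k$ and $\n$. Given a homogeneous basis $(b_i)$ of $\n$ with
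dual basis $(f_i)$, the element
$$
\delta=\sum_if_i(b_i-\chi(b_i)-b_i^\rne)
-\tfrac12\sum_{i,j}f_if_j[b_i,b_j]^\rch
$$
of $\hat U=U\otimes C$ is independent of the basis and has square
zero.

For a $U$-bimodule $X$, let $\sH(X)$ be the degree zero cohomology of
$\hat X=X\otimes C$ for the supercommutator with $\delta$. By
definition $\cW$ is a subalgebra of $U(\p\oplus\k^\rne)$. The
homomorphism given by
$$
\phi(x)=x+\sum_if_i[b_i,x]^\rch\quad(x\in\p),\qquad
\phi(y^\rne)=y^\rne\quad(y\in\k)
$$
induces an isomorphism $\cW\iso\sH(U)$, see \cite[Thm.~2.8]{BGK}. Thus
$\sH(X)$ is a $\cW$-bimodule.

A $U(\g\oplus\k^\rne)$-module $E$ is {\em Whittaker} if the operators
$x-x^\rne-\chi(x)$, $x\in\n$, are locally nilpotent on it. Write
$E^\n$ for their joint kernel. Skryabin's theorem, in the form
\cite[Thm.~3.14]{Go}, says that $E\mapsto E^\n$ is an equivalence from
Whittaker modules to $\cW$-modules. We denote its quasi-inverse by
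$\Sk$. Then $M\ostar V=(\Sk M\otimes V)^\n$, and associativity of
$\otimes$ gives isomorphisms
$a_{M,V,V'}:(M\ostar V)\ostar V'\to M\ostar(V\otimes V')$.

On the $\hat U$-module $E\otimes\bigwedge\n^*$, the element $\delta$
acts as the Chevalley--Eilenberg differential, so the degree zero
cohomology is $E^\n$. Multiplication therefore induces natural maps
\begin{equation}\label{e:mult}
\sH(X)\otimes_\cW E^\n\to(X\otimes_UE)^\n,\qquad
\sH(X)\otimes_\cW\sH(X')\to\sH(X\otimes_UX'),
\end{equation}
and these are associative. A bimodule is {\em Harish-Chandra} if it is
finitely generated and locally finite for $\ad\g$. An example is
$U\otimes V$, with diagonal left action and with right action on the
first factor. The following lemma is well known.

\begin{Lemma}\label{L:mult}
The maps \eqref{e:mult} are isomorphisms when $X,X'$ are
Harish-Chandra and $E$ is Whittaker.
\end{Lemma}

\begin{proof}
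Let $X=U\otimes V$. By \cite[Prop.~8.9]{Go} and its proof, the first
map is an isomorphism for $E=\Sk\cW$, and $\hat X$ has no cohomology
in positive degrees. Every Harish-Chandra bimodule is a quotient of
some $U\otimes V$ with Harish-Chandra kernel, and the complexes
$\hat X$ are uniformly bounded. By descending induction on the degree,
the vanishing holds for all Harish-Chandra $X$. So both sides of the
first map are right exact in $X$. They are also right exact in $E$ and
commute with direct sums, so the first map is always an isomorphism.
Taking $E=X'\otimes_U\Sk\cW$ gives the second.
\end{proof}

In particular $M\ostar V=T_V\otimes_\cW M$, where
$T_V=\sH(U\otimes V)$. The isomorphism $a_{M,V,V'}$ is induced by the
product $T_{V'}\otimes_\cW T_V\to T_{V\otimes V'}$.

\subsection{Dualities}

A {\em Chevalley anti-involution} of a reductive Lie algebra is an
anti-automorphism $\sigma$ which is the identity on some Cartan
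subalgebra. It satisfies $\sigma^2=\id$ and fixes all invariant
polynomials, and any two differ by an inner automorphism. Let
$V^\sigma$ be $V^*$ with the action $(x\xi)(v)=\xi(\sigma(x)v)$. Then
$V^\sigma\iso V$ and $(V\otimes V')^\sigma=V^\sigma\otimes V'^\sigma$.

\begin{Definition}\label{D:comm}
A {\em duality} is a $\C$-linear contravariant self-equivalence $D$ of
$\cO(e)$. It {\em commutes with translation} if there are isomorphisms
$\omega_{M,V}:DM\ostar V^\sigma\to D(M\ostar V)$, natural in $M$ and
$V$, such that
\begin{equation}\label{e:coh}
\omega_{M\ostar V,V'}\circ(\omega_{M,V}\ostar\id)
=D(a_{M,V,V'})\circ\omega_{M,V\otimes V'}\circ a_{DM,V^\sigma,V'^\sigma}.
\end{equation}
\end{Definition}

Composing $\sigma$ with an inner automorphism changes
$V\mapsto V^\sigma$ by an isomorphism of tensor functors. So the
definition does not depend on $\sigma$.

\section{Translation commutes with duality}\label{S:dual}

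We call a Chevalley anti-involution of $\g$ {\em adapted} if it fixes
$e$, $f$ and every element of $\t^e$. In this section $\sigma$ is
adapted. It then preserves $\chi$, $S$ and each $\g(j)$.

\subsection{The anti-involution}

Extend $\sigma$ to $\hat U$ by
$$
x^\rne\mapsto(\sigma x)^\rne,\qquad x^\rch\mapsto(\sigma x)^\rch,
\qquad f_i\mapsto f_i\circ\sigma,
$$
reversing products without any signs. The relations of $C$ are
preserved, so this defines an anti-involution of $\hat U$.

\begin{Lemma}\label{L:tau}
We have $\sigma(\delta)=\delta$, so $\sigma$ induces an
anti-involution $\tau$ of $\cW$. It preserves the Kazhdan filtration,
acts on $\gr\cW=\C[S]$ through $\sigma|_S$, and fixes $\t^e$
pointwise.
\end{Lemma}

\begin{proof}
The bases $b_i'=\sigma(b_i)$ and $f_i'=\sigma(f_i)$ are dual, so the
first sum in $\delta$ is fixed. We have
$\sigma(f_if_j[b_i,b_j]^\rch)=[b_j',b_i']^\rch f_j'f_i'$. By
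homogeneity $[b_j',b_i']^\rch$ anticommutes with $f_i'$ and $f_j'$, so
the second sum is fixed too. For $x\in\p$,
$$
\sigma\phi(x)=\sigma x-\sum_i[b_i',\sigma x]^\rch f_i'
\ \in\ \phi(\sigma x)+\C .
$$
Hence $\tau$ is the restriction of a filtered anti-involution of
$U(\p\oplus\k^\rne)$ with associated graded map $\sigma$. This gives
the assertion about $\gr\cW$. An element $t\in\t^e$ has Kazhdan degree
$2$, and only scalars have smaller degree in $\cW$. So
$\tau(t)-t\in\C$, and $\tau^2=\id$ forces $\tau(t)=t$.
\end{proof}

For a $\cW$-module $M$, let $M^\tau$ be the full dual with the action
$(u\xi)(m)=\xi(\tau(u)m)$. For $M\in\cO(e)$, let $M^\#$ be the sum of
the $\t^e$-weight spaces of $M^\tau$. It has the same formal character
and the same length as $M$. So $\#$ is a duality on $\cO(e)$, and
$M^{\#\#}\iso M$.

\subsection{The pairing}

\begin{Theorem}\label{T:comm}
For all $\cW$-modules $M$ there are canonical isomorphisms
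$$
\omega_{M,V}:M^\tau\ostar V^\sigma\to(M\ostar V)^\tau,
$$
which are natural in $M$ and $V$ and satisfy \eqref{e:coh}. For
$M\in\cO(e)$ they restrict to isomorphisms
$M^\#\ostar V^\sigma\to(M\ostar V)^\#$. Thus $\#$ commutes with
translation.
\end{Theorem}

\begin{proof}
Define $b:(\hat U\otimes V^\sigma)\times(\hat U\otimes V)\to\hat U$ by
$b(u'\otimes\xi,u\otimes v)=\xi(v)\sigma(u')u$. For $u,u'\in\hat U$ we
have
\begin{equation}\label{e:b}
b(uy',y)=b(y',\sigma(u)y),\qquad b(y'u',yu)=\sigma(u')\,b(y',y)\,u.
\end{equation}
The first identity need only be checked for $u\in\g$ and $u\in C$,
where it is immediate. Since $\sigma(\delta)=\delta$, it follows that
in degree zero $b$ takes two cocycles to a cocycle, and a cocycle and
a coboundary to a coboundary. So it induces
$B_V:T_{V^\sigma}\times T_V\to\cW$, which satisfies \eqref{e:b} with
$\tau$ in place of $\sigma$. Hence
$$
\omega_{M,V}(y'\otimes\xi)(y\otimes m)=\xi(B_V(y',y)m)
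\qquad(\xi\in M^\tau,\ m\in M)
$$
defines a natural homomorphism of $\cW$-modules. The definition of $b$
gives
$$
B_{V\otimes V'}(y_2'y_1',y_2y_1)=B_V\big(y_1',B_{V'}(y_2',y_2)y_1\big)
$$
for $y_1\in T_V$, $y_2\in T_{V'}$, $y_1'\in T_{V^\sigma}$ and
$y_2'\in T_{V'^\sigma}$. This is \eqref{e:coh}.

Let $X=U\otimes V$, and let $X'$ be $U\otimes V^\sigma$ with its two
$U$-actions interchanged through $\sigma$. Then $b$ restricts to a
bimodule map $X'\otimes_UX\to U$. The right $U$-module $X$ is free of
finite rank, and this map identifies $X'$ with its dual. So $X$ and
$X'$ are dual objects in the monoidal category of Harish-Chandra
bimodules. By Lemma~\ref{L:mult}, $\sH(X)$ and $\sH(X')$ are dual
$\cW$-bimodules. The map $x\otimes c\mapsto x\otimes\sigma(c)$
identifies $\sH(X')$ with $T_{V^\sigma}$, with its two actions
interchanged through $\tau$, and identifies the evaluation map with
$B_V$. So $T_V$ is a finitely generated projective right $\cW$-module,
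and $\omega_{M,V}$ is the standard isomorphism
$$
M^*\otimes_\cW\Hom_\cW(T_V,\cW)\to\Hom_\cW(T_V,M^*)
=(T_V\otimes_\cW M)^*.
$$

For $M\in\cO(e)$, the map $\omega_{M,V}$ embeds the weight module
$M^\#\ostar V^\sigma$ in $(M\ostar V)^\#$. Both have the formal
character of $M\otimes V$, so the embedding is onto.
\end{proof}

\section{Traces and Springer representations}\label{S:traces}

In this section $e$ is distinguished. So $e$ is even, $\t^e=0$, and
$A$ is the full centralizer of the triple. We say that an adapted
$\sigma$ {\em fixes traces} if it acts trivially on
$HP_0(S)=\C[S]/\{\C[S],\C[S]\}$. Put
$\iota=\exp(\pi\sqrt{-1}\,h/2)$. Its image in $G$ commutes with $A$,
has square $1$, and sends $e,f$ to $-e,-f$.

\subsection{The action on Springer fibres}

Let $\t$ be a Cartan subalgebra, let $\pi:\cX\to\g$ be the
Grothendieck--Springer map with fibres $\cB_x$, and put $d=\dim\cB_e$.
Up to a shift, $K=R\pi_*\C$ is the intermediate extension of its
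restriction to the regular semisimple locus $\g^{\rm rs}$. Over this
locus $\cX$ is $\g^{\rm rs}\times_{\t/W}\t$. Here $W$ acts on the
second factor, while $G$ and any Chevalley anti-involution $\sigma$
act on the first. All these actions extend uniquely to $K$. So if
$\sigma x=x$, then $\sigma$ acts on $H^*(\cB_x)$, commuting with the
Springer action of $W$.

Let $\cX_S=\pi^{-1}(S)$, and let $\cX_{S,t}$ be its fibre over
$t\in\t$. Slodowy \cite{Sl} showed that the restriction maps
\begin{equation}\label{e:Sl}
H^*(\cB_e)\leftarrow H^*(S,K)=H^*(\cX_S)\to H^*(\cX_{S,t})
\end{equation}
are isomorphisms for all $t$. If $t$ is regular, then $\cX_{S,t}$ is
$S_t=S\cap G\cdot t$. In this case the maps commute with $A$ and with
any adapted $\sigma$, by construction.

\begin{Lemma}\label{L:HP}
Let $\sigma$ be adapted. The same irreducible representations of
$A\rtimes\langle\sigma\rangle$ occur in $HP_0(S)$ as in
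$H^{2d}(\cB_e)$, once the action of $\sigma$ on the latter is
multiplied by $(-1)^d$. In particular, $\sigma$ fixes traces if and
only if it acts on $H^{2d}(\cB_e)$ by $(-1)^d$.
\end{Lemma}

\begin{proof}
By \cite[Thm.~1.10]{ES}, $HP_0(S)$ is a free $\C[\g]^G$-module of
finite rank. The group acts $\C[\g]^G$-linearly, so an isotypic
component is nonzero if and only if its fibre at a regular $t$ is
nonzero. The variety $S_t$ is smooth and affine of dimension $2d$,
with a symplectic form $\Omega$. So $F\mapsto F\Omega^d$ identifies
the fibre $HP_0(S_t)$ with $H^{2d}(S_t)$. Now use
$\sigma^*\Omega=-\Omega$ and \eqref{e:Sl}.
\end{proof}

\begin{Lemma}\label{L:signs}
Let $\sigma$ be adapted.
\begin{enumerate}
\item[(i)] It acts on $H^{2d}(\cB_e)^A$ by $(-1)^d$.
\item[(ii)] If $w_0=-1$ and $\sigma=-\Ad(a\iota)$ with $a\in A$, then
$\sigma$ acts on $H^*(\cB_e)$ as $w_0a$.
\end{enumerate}
\end{Lemma}

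\begin{proof}
(i) Take $\t$ fixed pointwise by $\sigma$, and let $T$ be the
corresponding torus. On a regular orbit $G\cdot t=G/T$, the map
$\sigma$ is induced by an automorphism of $G$ inverting $T$. So it
acts on $H^{2i}(G/T)$ by $(-1)^i$. By \eqref{e:Sl} for the zero
nilpotent, the same holds on $H^{2i}(\g,K)$. The image of
$H^{2d}(\g,K)$ in $H^{2d}(\cB_e)$ is a nonzero $W$-submodule of the
irreducible module $H^{2d}(\cB_e)^A$, so it is the whole of it.

(ii) The action $x\mapsto s^{-2}\Ad(s^h)x$ of $\C^\times$ fixes $e$.
It lifts to $\cX$, covering multiplication by $s^{-2}$ on $\t$, and is
trivial on $H^*(\cB_e)$ by connectedness. For $s=\sqrt{-1}$ this says
that $(-\Ad\iota)\times w_0$ acts trivially.
\end{proof}

\subsection{Choice of anti-involution}

For $e$ of type $E_8(b_6)$ we have $A\iso\fS_3$, and we put
$\epsilon=\frac16\sum_{a\in A}\sgn(a)a$.

\begin{Theorem}\label{T:traces}
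Let $e$ be distinguished. If $e$ is not of type $E_8(b_6)$, then some
adapted Chevalley anti-involution fixes traces. If $e$ is of type
$E_8(b_6)$, then $-\Ad\iota$ is an adapted Chevalley anti-involution,
and it acts on $HP_0(S)$ as $1-2\epsilon$.
\end{Theorem}

\begin{proof}
We apply Lemmas~\ref{L:HP} and~\ref{L:signs}. Adapted Chevalley
anti-involutions exist: the orbit of $e$ meets the split real form,
and one applies the Kostant--Sekiguchi correspondence
\cite[Ch.~9]{CM}. By Lemma~\ref{L:signs}(i), this settles all cases
with $A=1$, and in particular type $A$.

\smallskip

{\em Types $B_n$, $C_n$, and $D_n$ with $n$ even.} Here $w_0=-1$. The
Jordan blocks of $e$ have distinct sizes $\lambda_1<\dots<\lambda_r$,
all even in type $C$ and all odd otherwise. In type $C$ we add a part
$\lambda_1=0$ if necessary to make $r$ odd. Let $a_j$ act by $-1$ on
the $j$th block and by $1$ on the others, and put
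$$
z_j=\lfloor\lambda_j/2\rfloor+j-1,\qquad a=\prod_ja_j^{z_j}.
$$
In type $C$ we have $(a\iota)^2=-1$ on the natural module. In the
orthogonal types $(a\iota)^2=1$, and $a\iota$ has trace $(-1)^{j-1}$
on the $j$th block, so its total trace is $0$ or $1$. In all cases
$\Ad(a\iota)$ is the Cartan involution of the split form, so
$\sigma=-\Ad(a\iota)$ is an adapted Chevalley anti-involution. In type
$D_n$ we have $\det(a\iota)=(-1)^n=1$, so $a$ defines an element of
$A$ in every case.

The Springer correspondence is as follows \cite[\S\S12--13]{Lu2}. The
trivial character of $A$ has the symbol with rows $z_1,z_3,\dots$ and
$z_2,z_4,\dots$. The characters occurring in $H^{2d}(\cB_e)$ are the
$\psi_I$, where $\psi_I(a_j)=-1$ exactly for $j\in I$, and $I$ is a
set of indices of nonzero parts with equally many odd and even
elements. The symbol of $\psi_I$ is obtained by moving each $z_j$,
$j\in I$, to the other row.

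If $(\alpha,\beta)$ is the bipartition of a symbol, then $w_0$ acts by
$(-1)^{|\beta|}$. Moreover $|\beta|$ is the sum of the second row
minus a constant depending only on the length of that row. For
$I=\emptyset$ the sign is $(-1)^d$, because this representation occurs
in degree $2d$ of the cohomology of the flag variety. So $w_0$ acts on
the $\psi_I$-isotypic part by
$$
(-1)^d\prod_{j\in I}(-1)^{z_j}=(-1)^d\psi_I(a).
$$
Hence $w_0a$ acts by $(-1)^d$, and $\sigma$ fixes traces.

\smallskip

{\em Type $D_n$ with $n$ odd.} Let $e$ have parts
$\lambda_1<\dots<\lambda_r$. Let $e'\in\g'=\so_{2n+2}$ be obtained by
replacing $\lambda_r$ with $\lambda_r+2$. It is distinguished and has
the same $d$. Let $S'$ be its slice, and $\sigma'$ the anti-involution
constructed above, which respects the Jordan blocks. From now on $K$
and $\cX$ refer to $\g'$.

The Slodowy slice of the regular nilpotent element of
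$\so_{\lambda_r+2}$ contains a unique element with characteristic
polynomial $z^{\lambda_r}(z^2-1)$. Let $x\in S'$ act by this element
on the largest block and by $e'$ on the others. By uniqueness
$\sigma'x=x$. The semisimple part $x_s$ has centralizer
$\l=\so_2\oplus\so_{2n}$, and the nilpotent part $x_n\in\so_{2n}$ has
the Jordan type of $e$. Since $x_s$ lies in a Cartan subspace for
$-\sigma'$, it lies in a Cartan subalgebra $\t$ fixed pointwise by
$\sigma'$. So $\sigma'$ restricts to a Chevalley anti-involution
$\sigma$ of $\so_{2n}$ fixing $x_n$. Complete $x_n$ to a triple whose
third member is fixed by $\sigma$. After conjugation, $x_n=e$ and
$\sigma$ is adapted.

Let $\l^\circ$ be the set of $y\in\l$ with $\ad y$ invertible on
$\g'/\l$. Over $\l^\circ$, the variety $\cX$ is a disjoint union of
copies of the Grothendieck--Springer space of $\l$. Over the regular
semisimple locus, one copy is $\l^{\rm rs}\times_{\t/W_\l}\t$, and
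this is stable under $\sigma'\times\id$. By uniqueness of intermediate
extensions, the corresponding summand of $K|_{\l^\circ}$ is the
Springer sheaf of $\l$ with its own action of $\sigma'|_\l$. Taking
the stalk at $x$ gives a map
$$
H^{2d}(S',K)\to H^{2d}(\cB_e)
$$
intertwining $\sigma'$ with $\sigma$. By \eqref{e:Sl} with $t=x_s$,
this is restriction from $\cX_{S',t}$ to its fibre over $x$. Now
$\cX_{S',t}$ is smooth of dimension $2d$, it is proper and semismall
over its image in $S'$, and the fibre has dimension $d$. So the map is
surjective, by the decomposition theorem. As $\sigma'$ acts on the
source by $(-1)^d$, so does $\sigma$ on the target.

\smallskip

{\em Exceptional types.} First let $\sigma$ be an anti-involution
which fixes $e$ and $f$, and differs from a Chevalley anti-involution
by an inner automorphism. We claim that $\sigma$ is Chevalley, that
is, that the real form with Cartan involution $-\sigma$ is split. The
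element $e+f$ is conjugate to $h$ and lies in a Cartan subspace. So
the weighted Dynkin diagram of $e$ vanishes on the black nodes of the
Satake diagram. This excludes the compact form. In Bourbaki's
numbering, the other non-split forms in this inner class have black
nodes $\{1,2,3\}$ in type $F_4$, and $\{2,3,4,5\}$ in type $E$, or
also $\{2,5,7\}$ in type $E_7$. Every distinguished diagram is nonzero
at node $2$ in type $F_4$, at node $4$ or $5$ in type $E$, and at node
$7$ in type $E_7$, see \cite[\S13.1]{Ca}. This proves the claim.

Suppose $A=\{1,a\}$, and let $\sigma$ be adapted. Then $\sigma$
commutes with $a$, so $a\sigma$ is also an adapted Chevalley
anti-involution by the claim. The $(-1)$-eigenspace of $a$ in
$H^{2d}(\cB_e)$ is zero or an irreducible $W$-module, so $\sigma$ acts
on it by $\pm1$. By Lemma~\ref{L:signs}(i), one of $\sigma$ and
$a\sigma$ fixes traces.

If $|A|>2$, then $w_0=-1$, and we take $\sigma=-\Ad\iota$. It is
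Chevalley by the claim, and it acts as $w_0$. The Springer
representations are listed below, from \cite[\S13.3]{Ca}. Here $m_b$
has dimension $m$ and first occurs in the $b$th symmetric power of
$\t$, so that $w_0$ acts on it by $(-1)^b$. The first entry in each
row has $b=d$.
$$
\begin{array}{lll}
G_2(a_1)&\fS_3&2_1,\ 1_3\\
F_4(a_3)&\fS_4&12_4,\ 9_6,\ 6_6,\ 1_{12}\\
E_7(a_5)&\fS_3&315_7,\ 280_9,\ 35_{13}\\
E_8(b_5)&\fS_3&1400_7,\ 1008_9,\ 56_{19}\\
E_8(a_6)&\fS_3&1400_8,\ 1575_{10},\ 350_{14}\\
E_8(a_7)&\fS_5&4480_{16},\ 5670_{18},\ 4536_{18},\ 1400_{20},\
1680_{22},\ 70_{32}\\
E_8(b_6)&\fS_3&2240_{10},\ 175_{12},\ 840_{13}
\end{array}
$$
The parity of $b$ is constant in each row except the last. In the last
row the entries belong to the trivial, two dimensional and sign
representations of $A$, in that order. So $\sigma$ acts there as
$1-2\epsilon$.
\end{proof}

\section{The orbit $E_8(b_6)$}\label{S:E8}

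In this section $e$ has type $E_8(b_6)$ and $\sigma=-\Ad\iota$. Then
$\k=0$, the group $A\iso\fS_3$ acts on $\cW$ commuting with $\tau$,
and $\cO(e)$ is the category of finite dimensional $\cW$-modules.
Write ${}^aN$ for the twist of $N$ by $a\in A$. An {\em orbit} means
an $A$-orbit of isomorphism classes of simple objects of $\cO(e)$.

\subsection{Duals of simple modules}

\begin{Lemma}\label{L:orbits}
Every orbit has at most three elements. The duality $\#$ fixes
pointwise the orbits of size $1$ or $3$, and interchanges the two
elements of each orbit of size $2$.
\end{Lemma}

\begin{proof}
As a representation of the finite group $A\times\langle\tau\rangle$,
the space $\cW/[\cW,\cW]$ is isomorphic to its associated graded
space, which is a quotient of $HP_0(S)$. So $\tau$ acts on it as
$1-2\epsilon$, by Theorem~\ref{T:traces}. For simple $N$ this gives
$$
\tr_{N^\#}=\tr_N-\tfrac13\sum_{a\in A}\sgn(a)\tr_{{}^aN}.
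$$
The characters of distinct simple modules are linearly independent. If
the stabilizer of $N$ were trivial, the right-hand side would have
non-integral coefficients. If the stabilizer contains a transposition,
the sum vanishes. If it has order $3$, the right-hand side is the
character of the other element of the orbit.
\end{proof}

\subsection{Two linked orbits}\label{ss:linked}

For Harish-Chandra $X$, Lemma~\ref{L:mult} identifies the
$A$-equivariant bimodule $\sH(X)$ with $(X\otimes_U\Sk\cW)^\n$. This
is Losev's $X_\dagger$, by \cite[\S3.5]{Lo1}. We use the following
results from \cite[\S1.2 and Thm.~1.3.1]{Lo1}.
\begin{enumerate}
\item[(L1)] Taking the annihilator of $\Sk N$ gives a bijection from
orbits $Y$ to primitive ideals $J\subset U$ with associated variety
$\overline{G\cdot e}$, and $\sH(U/J)=\prod_{N\in Y}\End(N)$.
\item[(L2)] The functor $\sH$ is exact. Consider the Harish-Chandra
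bimodules with associated variety in $\overline{G\cdot e}$, modulo
those with associated variety in the boundary. Then $\sH$ embeds this
category in that of finite dimensional $A$-equivariant
$\cW$-bimodules, as a full subcategory closed under subquotients.
\end{enumerate}

\begin{Proposition}\label{P:linked}
There are orbits $Y_1$ and $Y_2$, of sizes $2$ and $3$, with the
following property. Whenever $N$ lies in one of them and $N'$ in the
other, there is a nonzero $\ad\g$-finite linear map $\Sk N\to\Sk N'$.
\end{Proposition}

\begin{proof}
Let $\nu=\rho+\varpi_7/3$, with $\varpi_7$ the seventh fundamental
weight. This weight is regular, and its integral Weyl group $W_\nu$
has type $E_6\times A_2$. We recall some standard facts, see
\cite[\S\S2.1--2.2]{BL}. Primitive ideals with central character $\nu$
correspond to left cells of $W_\nu$. The simple Harish-Chandra
bimodules whose left and right annihilators correspond to $\Gamma$ and
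$\Gamma'$ are indexed by $\Gamma\cap\Gamma'^{-1}$. Their number is
$\dim\Hom_{W_\nu}([\Gamma],[\Gamma'])$, where $[\Gamma]$ is the cell
representation \cite[Prop.~12.15]{Lu1}. We normalize so that the
minimal primitive ideal has the trivial cell representation. By
\cite[Thm.~3.10]{Jo}, the nilpotent orbit attached to $\Gamma$ has as
its Springer representation the $j$-induction to $W$ of the special
constituent of $[\Gamma]$.

By the description of the left cell representations of $E_6$
\cite{Lu3}, there are cells with
$$
[\Gamma_1]=(80_7+2\cdot90_8+20_{10})\boxtimes\sgn,\qquad
[\Gamma_2]=(80_7+60_8+10_9)\boxtimes\sgn.
$$
The special constituent is $80_7\boxtimes\sgn$. Since $80_7$ is the
only representation of $W(E_6)$ with $b=7$, it is $j$-induced from the
sign representation of $A_3+A_1$. So the $j$-induction of
$80_7\boxtimes\sgn$ to $W$ equals that of the sign representation of
$A_3+A_2+A_1$. There is one conjugacy class of such subsystems in
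$E_8$, and it contains the root system of $\g(0)$. As $e$ is even, it
is Richardson for $\p$, so this $j$-induction is the Springer
representation of $e$ by \cite{LS}. Thus the ideals $J_1,J_2$ of these
cells correspond to orbits $Y_1,Y_2$. There are six simple
Harish-Chandra bimodules with annihilators $(J_1,J_1)$, and exactly
one for each of $(J_1,J_2)$ and $(J_2,J_1)$.

Every subgroup of $\fS_3$ has trivial Schur multiplier, so
$\bigoplus_{N\in Y_i}N$ can be made $A$-equivariant. Hence equivariant
$\sH(U/J_i)$-$\sH(U/J_j)$-bimodules are the same as equivariant vector
bundles on $Y_i\times Y_j$, and tensor product corresponds to
convolution. By (L2), the simple bimodules above give pairwise
non-isomorphic simple bundles.

For $|Y_1|=1,2,3$, the number of simple equivariant bundles on
$Y_1\times Y_1$ is $3,6,3$ respectively. By Lemma~\ref{L:orbits} it
follows that $|Y_1|=2$, and that all six bundles arise from
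Harish-Chandra bimodules. One of them is a line bundle $\cL$ on the
diagonal, on whose fibres the subgroup $A'$ of order $3$ acts
nontrivially.

Let $X$ be the simple bimodule with annihilators $(J_1,J_2)$, and
$\cF$ its bundle. The convolution $\cL*\cF$ is simple. By
Lemma~\ref{L:mult} and (L2), it comes from a simple bimodule with the
same annihilators, so $\cL*\cF\iso\cF$. If $|Y_2|\le2$, then every
point of $Y_1\times Y_2$ has stabilizer $A'$. The nonzero fibres of
$\cF$ are then characters of $A'$, and convolution with $\cL$ changes
them. So $|Y_2|=3$.

Now $A$ is transitive on $Y_1\times Y_2$, so all fibres of $\cF$ are
nonzero. For $N\in Y_2$ and $N'\in Y_1$ we obtain a nonzero map
$\sH(X)\otimes_\cW N\to N'$. By Lemma~\ref{L:mult} this gives a
nonzero bimodule map $X\to\Hom_\C(\Sk N,\Sk N')$, whose image consists
of $\ad\g$-finite maps. The bimodule with annihilators $(J_2,J_1)$
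gives the other direction.
\end{proof}

\subsection{The obstruction}

\begin{Theorem}\label{T:E8}
No duality that commutes with translation fixes all five modules in
$Y_1\cup Y_2$.
\end{Theorem}

\begin{proof}
Suppose that $D$ does. Let $P$ be the direct sum of the five modules,
and put $E=\Sk P$. Let $\cE$ be the algebra of $\ad\g$-finite linear
endomorphisms of $E$, and $\mu:U\to\cE$ the action. Let $p_N\in\cE$ be
the projection onto the summand $\Sk N$. We have
\begin{equation}\label{e:E}
\Hom_\g(E\otimes V,E)=\Hom_\g(V,\cE)=\Hom_\g(E,E\otimes V^*),
\end{equation}
where $v\mapsto\varphi_v$ corresponds on the left to
$m\otimes v\mapsto\varphi_vm$, and on the right to
$m\mapsto\sum_i\varphi_{v_i}m\otimes v^i$ for dual bases $v_i,v^i$.
This space equals $\Hom_\cW(P\ostar V,P)$, so it is finite
dimensional. Also $\cE$ is killed on both sides by $J_1\cap J_2$, and
there are only finitely many simple Harish-Chandra bimodules with
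given central characters. So $\cE$ is a Harish-Chandra bimodule of
finite length, with associated variety in $\overline{G\cdot e}$.

\smallskip

{\em Step 1: $D$ gives an anti-automorphism of $\cE$.} Transport $D$
through $\Sk$. Since $\sigma=-\Ad\iota$, we may replace $V^\sigma$ by
$V^*$ in Definition~\ref{D:comm}. Choose isomorphisms $DN\iso N$, and
use their sum to identify $DE$ with $E$. The map
$\varphi\mapsto\varphi'=\omega_{E,V}^{-1}\circ D\varphi$ is a
bijection from the left side of \eqref{e:E} to the right side, natural
in $V$. So it is induced by a $G$-equivariant linear bijection
$\kappa:\cE\to\cE$.

Let $\varphi:E\otimes V\to E$ and $\psi:E\otimes V'\to E$ be
homomorphisms. Naturality of $\omega$ and \eqref{e:coh} give
$$
\big(\psi\circ(\varphi\otimes\id)\big)'=(\varphi'\otimes\id)\circ\psi'.
$$
This says that
$\kappa(\psi_{v'}\varphi_v)=\kappa(\varphi_v)\kappa(\psi_{v'})$, so
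$\kappa$ is an anti-automorphism. By naturality, $\kappa(p_N)$ is a
nonzero idempotent in $p_N\cE^Gp_N=\C p_N$, so it equals $p_N$.

For $x\in\g$ and $u\in\cE$, equivariance gives
$$
[\mu(x),\kappa(u)]=\kappa([\mu(x),u])=-[\kappa\mu(x),\kappa(u)].
$$
So $\mu(x)+\kappa\mu(x)$ is central in $\cE$, and hence
$\g$-invariant. It depends equivariantly on $x$, and $\g=[\g,\g]$, so
it is zero. Composing $\kappa$ with the action of $\iota$, we obtain
an anti-automorphism $\kappa'$ which fixes each $p_N$ and satisfies
$\kappa'\mu=\mu\sigma$.

\smallskip

{\em Step 2: the simple modules of $\cA=\sH(\cE)$.} This algebra is
finite dimensional by (L2). It carries an action of $A$ and an
equivariant homomorphism from $\cW$. It contains $A$-invariant
idempotents $p_N$ which commute with $\cW$, and it acts on $P=E^\n$.

If $X\subseteq\cE$ is a nonzero sub-bimodule, then $X\otimes_UE\to E$
is nonzero. So $\sH(X)P\ne0$ by Lemma~\ref{L:mult}. Any
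$\cA$-submodule of $P$ is a sum of some of the five summands. Taking
$X=p_{N'}\cE p_N$ and using Proposition~\ref{P:linked}, we conclude
that $P$ is a simple $\cA$-module.

The annihilator of $\bigoplus_{a\in A}{}^aP$ is an $A$-stable ideal of
$\cA$. By (L2) it equals $\sH(X)$ for a sub-bimodule $X\subseteq\cE$.
It kills $P$, so $X=0$. Thus this semisimple module is faithful, and
every simple $\cA$-module is isomorphic to some ${}^aP$.

\smallskip

{\em Step 3: the contradiction.} The anti-automorphism
$\kappa'\otimes\sigma$ of $\cE\otimes C$ fixes $\delta$. So it induces
an anti-automorphism of $\cA$ which is compatible with $\tau$ and
fixes each $p_N$. This makes $P^*$ a simple left $\cA$-module, so
$P^*\iso{}^aP$ for some $a\in A$. Applying the idempotents gives
$N^\#\iso{}^aN$ for all $N\in Y_1\cup Y_2$. By Lemma~\ref{L:orbits},
$a$ fixes the three elements of $Y_2$, so $a=1$. But the same lemma
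says that $\#$ interchanges the two elements of $Y_1$.
\end{proof}

\section{Duality and simple modules}\label{S:main}

We return to an arbitrary nilpotent element $e$.

\subsection{Reduction to the distinguished case}

The slice $S_0=S\cap\g_0$ is the product of $\t^e$ with the Slodowy
slices of the simple factors of $\g_0$.

\begin{Proposition}\label{P:hw}
If $\sigma$ is adapted and acts trivially on $HP_0(S_0)$, then
$L^\#\iso L$ for every simple $L\in\cO(e)$.
\end{Proposition}

\begin{proof}
Let $\cW_\alpha$ denote the weight spaces of $\ad\t^e$, and put
$$
\overline\cW=\cW_0\Big/\sum_{\alpha\in\Phi^e_+}\cW_{-\alpha}\cW_\alpha.
$$
By \cite[Thms.~4.3 and 4.5]{BGK}, this is an algebra. Moreover, a
simple $L\in\cO(e)$ has a unique maximal weight, whose weight space
$\Lambda$ is a finite dimensional simple $\overline\cW$-module that
determines $L$. Since $\tau(\cW_\alpha)=\cW_{-\alpha}$, the
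anti-involution $\tau$ descends to $\overline\cW$. The maximal weight
space of $L^\#$ is $\Lambda^*$, with the action twisted by $\tau$.

The restriction $\C[S]_0\to\C[S_0]$ is a surjective Poisson
homomorphism with kernel
$\sum_{\alpha\in\Phi^e_+}\C[S]_{-\alpha}\C[S]_\alpha$. So
$\gr\overline\cW$ is a Poisson quotient of $\C[S_0]$, and
$\gr(\overline\cW/[\overline\cW,\overline\cW])$ is a quotient of
$HP_0(S_0)$. By Lemma~\ref{L:tau}, $\tau$ acts trivially on this
graded space. Being an involution, it acts trivially on
$\overline\cW/[\overline\cW,\overline\cW]$. Hence the simple modules
$\Lambda^*$ and $\Lambda$ have the same character, so they are
isomorphic.
\end{proof}

\subsection{Main theorem}

\begin{Theorem}\label{T:main}
Let $\g$ be simple and $e\in\g$ nilpotent.
\begin{enumerate}
\item[(i)] If $e$ is not of type $E_8(b_6)$, then $U(\g,e)$ has an
anti-involution fixing $\t^e$ whose duality $\#$ on $\cO(e)$ commutes
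with translation and satisfies $L^\#\iso L$ for every simple
$L\in\cO(e)$.
\item[(ii)] If $e$ is of type $E_8(b_6)$, then no duality on $\cO(e)$
both commutes with translation and fixes every simple module.
\end{enumerate}
\end{Theorem}

\begin{proof}
Part (ii) follows from Theorem~\ref{T:E8}. In (i), no simple factor of
$\g_0$ contains a component of $e$ of type $E_8(b_6)$, because $E_8$
is not a factor of a proper Levi subalgebra. On each simple factor,
choose an anti-involution fixing traces by Theorem~\ref{T:traces}, and
on $\t^e$ take the identity. This defines a Chevalley anti-involution
$\sigma_0$ of $\g_0$. It acts trivially on $HP_0(S_0)$, which is a
quotient of the tensor product of the corresponding spaces for the
factors.

Let $\t\supseteq\t^e$ be a Cartan subalgebra of $\g_0$ fixed pointwise
by $\sigma_0$. Let $\sigma_1$ be a Chevalley anti-involution of $\g$
fixing $\t$ pointwise. It preserves $\g_0$. The automorphism
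$\sigma_0\sigma_1$ of $\g_0$ is trivial on $\t$, so it equals $\Ad(t)$
for some $t\in\exp\t$. Then $\sigma=\Ad(t)\sigma_1$ is a Chevalley
anti-involution of $\g$ extending $\sigma_0$, and so it is adapted.
Now apply Theorem~\ref{T:comm} and Proposition~\ref{P:hw}.
\end{proof}

The following consequences are immediate.

\begin{Corollary}
Suppose that $e$ is not of type $E_8(b_6)$, and let $L,L'\in\cO(e)$ be
simple.
\begin{enumerate}
\item[(i)] There is a non-degenerate bilinear form on $L$, unique up
to a scalar, with $\langle um,m'\rangle=\langle m,\tau(u)m'\rangle$
for all $u\in U(\g,e)$.
\item[(ii)] Every translation $L\ostar V$ is self-dual, and its socle
is isomorphic to its head.
\item[(iii)] $\Ext^i_{\cO(e)}(L,L')\iso\Ext^i_{\cO(e)}(L',L)$ for all
$i$.
\end{enumerate}
\end{Corollary}

\begin{Remark}
The choice of $\sigma$ matters. For the subregular orbit of
$\mathfrak{sp}_6$ we have $A=\{1,a\}$, and both $\sigma$ and $a\sigma$
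are adapted Chevalley anti-involutions. Since $a$ moves some finite
dimensional simple modules \cite{LO}, only one of the two dualities
fixes all simple modules.

Two further questions are not settled here. We do not determine
whether the form in the corollary is symmetric or alternating. Also,
the proof of Theorem~\ref{T:E8} uses \eqref{e:coh}, and we do not know
whether that condition can be dropped.
\end{Remark}

\begin{thebibliography}{BGK}

\bibitem[Ar]{Ar} T.~Arakawa, {\em Representation theory of
$W$-algebras}, Invent. Math. {\bf 169} (2007).

\bibitem[BS]{BS} W.~M.~Beynon and N.~Spaltenstein, {\em Green
functions of finite Chevalley groups of type $E_n$ $(n=6,7,8)$},
J.~Algebra {\bf 88} (1984).

\bibitem[BL]{BL} R.~Bezrukavnikov and I.~Losev, {\em On dimension
growth of modular irreducible representations of semisimple Lie
algebras}, arXiv:1708.01385.

\bibitem[BM]{BM} R.~Bezrukavnikov and I.~Mirkovi\'c, {\em
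Representations of semisimple Lie algebras in prime characteristic and
the noncommutative Springer resolution}, Ann. of Math. {\bf 178}
(2013).

\bibitem[BGK]{BGK} J.~Brundan, S.~M.~Goodwin and A.~Kleshchev, {\em
Highest weight theory for finite $W$-algebras}, Int. Math. Res. Not.
(2008).

\bibitem[BK]{BK} J.~Brundan and A.~Kleshchev, {\em Representations of
shifted Yangians and finite $W$-algebras}, Mem. Amer. Math. Soc.
{\bf 196} (2008).

\bibitem[Ca]{Ca} R.~W.~Carter, {\em Finite groups of Lie type}, Wiley,
1985.

\bibitem[CM]{CM} D.~H.~Collingwood and W.~M.~McGovern, {\em Nilpotent
orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.

\bibitem[ES]{ES} P.~Etingof and T.~Schedler, {\em Traces on finite
$W$-algebras}, Transform. Groups {\bf 15} (2010); arXiv:1004.4634.

\bibitem[Go]{Go} S.~M.~Goodwin, {\em Translation for finite
$W$-algebras}, arXiv:0908.2739 (August 2009).

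\bibitem[Jo]{Jo} A.~Joseph, {\em On the associated variety of a
primitive ideal}, J.~Algebra {\bf 93} (1985).

\bibitem[Lo1]{Lo1} I.~Losev, {\em Finite-dimensional representations
of $W$-algebras}, Duke Math. J. {\bf 159} (2011); arXiv:0807.1023.

\bibitem[Lo2]{Lo2} I.~Losev, {\em Dimensions of irreducible modules
over $W$-algebras and Goldie ranks}, Invent. Math. {\bf 200} (2015).

\bibitem[LO]{LO} I.~Losev and V.~Ostrik, {\em Classification of
finite-dimensional irreducible modules over $W$-algebras}, Compos.
Math. {\bf 150} (2014).

\bibitem[Lu1]{Lu1} G.~Lusztig, {\em Characters of reductive groups
over a finite field}, Princeton Univ. Press, 1984.

\bibitem[Lu2]{Lu2} G.~Lusztig, {\em Intersection cohomology complexes
on a reductive group}, Invent. Math. {\bf 75} (1984).

\bibitem[Lu3]{Lu3} G.~Lusztig, {\em A class of irreducible
representations of a Weyl group II}, Indag. Math. {\bf 44} (1982); and
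{\em Sur les cellules gauches des groupes de Weyl}, C. R. Acad. Sci.
Paris {\bf 302} (1986).

\bibitem[Lu4]{Lu4} G.~Lusztig, {\em Bases in equivariant $K$-theory
II}, Represent. Theory {\bf 3} (1999).

\bibitem[LS]{LS} G.~Lusztig and N.~Spaltenstein, {\em Induced
unipotent classes}, J. London Math. Soc. {\bf 19} (1979).

\bibitem[Pr]{Pr} A.~Premet, {\em Special transverse slices and their
enveloping algebras}, Adv. Math. {\bf 170} (2002).

\bibitem[Sh]{Sh} T.~Shoji, {\em On the Green polynomials of classical
groups}, Invent. Math. {\bf 74} (1983).

\bibitem[Sl]{Sl} P.~Slodowy, {\em Four lectures on simple groups and
singularities}, Rijksuniversiteit Utrecht, 1980.

\end{thebibliography}

\end{document}
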